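\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lcm}{lcm}

\title{Preprocessed 3SUM Without Heavy and Light Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmel, Kosoburd and Krauthgamer showed that preprocessed 3SUM with unknown $C$ can be solved with $\Ot(n^2)$ preprocessing time, $\Ot(n^{2-\eps})$ space and $\Ot(n^{3/2+\eps})$ worst-case query time, for every $\eps\in[0,1/2]$. We give a short, self-contained proof. The main observation is that the false positives of a target modulo $p$ are a union of $O(\log^2 n)$ entire residue classes modulo small multiples of $p$. It therefore suffices to list small residue classes, and an FFT tells us which classes are small. We also prove the one fact about function inversion that we need.
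\end{abstract}

\section{Introduction}

In \emph{preprocessed 3SUM with unknown $C$}, we preprocess two sets $A,B$ of $n$ integers of absolute value at most $U=n^{O(1)}$. A query consists of subsets $A'\subseteq A$, $B'\subseteq B$ and a set $C'$ of $O(n)$ integers, called \emph{targets}. It asks whether $a+b=c$ for some $(a,b,c)\in A'\times B'\times C'$.

\paragraph{Previous results.}
Bansal and Williams~\cite{BW} initiated the study of preprocessed 3SUM. For unknown $C$, with $\Ot(n^2)$ preprocessing time and space, the query time was reduced to $\Ot(n^{1.9})$ by Chan and Lewenstein~\cite{CL}, to $\Ot(n^{11/6})$ by Chan, Vassilevska Williams and Xu~\cite{CVX}, and to $\Ot(n^{3/2})$ by Kasliwal, Polak and Sharma~\cite{KPS}. Kirkpatrick, Kuszmaul, Mathialagan and Vassilevska Williams~\cite{KKMV} obtained space $\Ot(n^{2-2\eps/3})$ with query time $\Ot(n^{3/2+\eps})$. Carmel, Kosoburd and Krauthgamer~\cite{CKK} improved the space to $\Ot(n^{2-\eps})$, with a guarantee that holds for all queries simultaneously. (For $\eps$ close to $1/2$, the recent subquadratic 3SUM algorithms, beginning with~\cite{AV}, need no preprocessing. We do not use them.)

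We reprove the main theorem of~\cite{CKK} in the following form.

\begin{theorem}\label{thm:main}
For every $\eps\in[0,1/2]$ there is a randomized algorithm that preprocesses $A,B$ in time $\Ot(n^2)$. With high probability it outputs a data structure of $\Ot(n^{2-\eps})$ words, and otherwise it reports failure. Given any data structure that it outputs and any query $(A',B',C')$, a deterministic algorithm computes
\[
|\{(a,b)\in A'\times B' : a+b=c\}|\qquad\text{for all } c\in C'
\]
in worst-case time $\Ot(n^{3/2+\eps})$.
\end{theorem}

In particular, queries may be chosen adaptively. The bounds are those of~\cite{CKK}. The guarantee is slightly stronger, because every failure is detected during preprocessing.

\paragraph{What is new.}
Our contribution is a simpler proof. As in~\cite{KPS}, we count the pairs with $a+b\equiv c\pmod p$ by FFT and subtract the \emph{false positives}, those with $a+b\ne c$. As in~\cite{CKK}, we recover the false positives at query time by inverting the map from pairs to residues.

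The difficulty is that inversion is efficient only when residue classes are small, and the class of $c$ is large whenever $c$ has many true solutions. The proof in~\cite{CKK}, the only previous one we know, handles this by dividing sums into heavy and light and covering the heavy ones by a randomly sampled set of marked values. It then needs runs in which the target avoids the other marked values, random partitions of $A$, a second-moment bound on the resulting loads, and a capped two-stage recovery procedure built on the Fiat--Naor inverter~\cite{FN}.

We instead split the class of $c$ modulo $p$ into $\ell$ classes modulo $\ell p$. All true solutions stay in one of them. The other $\ell-1$ classes contain only false positives, so they are small, and as $\ell$ runs up to $O(\log n)$ they cover all false positives (Lemma~\ref{lem:cover}). None of the devices above is then needed. What remains is to list preimages under a function whose preimage sizes are bounded in the worst case (Lemma~\ref{lem:list}).

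The tradeoff for this last task is known~\cite{BBM,KKMV,DGYZ}. Section~\ref{sec:list} gives a short direct proof of it, so we use no inversion theorem as a black box.

\paragraph{Conventions and tools.}
We use a word RAM with $O(\log n)$-bit words, and assume that $n$ is large. The notation $\Ot$ hides polylogarithmic factors. As in~\cite{KKMV,CKK}, space means the size of the stored data structure; preprocessing and queries may use scratch memory within their time bounds. Dictionaries are sorted arrays.

Besides elementary probability, we use the FFT and Chebyshev's estimates: for an integer $x\ge2$, the interval $[x,2x]$ contains $\Omega(x/\log x)$ primes, and $\lcm(1,\dots,x)=2^{\Omega(x)}$.

\section{Proof of the theorem}

For a modulus $q$ and an integer $y$, define the \emph{class}
\[
K_q(y)=\{(a,b)\in A\times B : a+b\equiv y \pmod q\}.
\]
The sizes of all classes modulo $q$ are the coefficients of
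$\bigl(\sum_{a\in A}z^{a\bmod q}\bigr)\bigl(\sum_{b\in B}z^{b\bmod q}\bigr)$ modulo $z^q-1$, so the FFT computes them in time $\Ot(n+q)$. The same holds with $A',B'$ in place of $A,B$. The false positives of $c$ modulo $p$ form the set
\[
F_p(c)=\{(a,b)\in K_p(c) : a+b\ne c\}.
\]
Let $L=O(\log n)$ be the least integer with $\lcm(1,\dots,L)>4U$.

\begin{lemma}\label{lem:cover}
For all integers $p\ge1$ and $c\in[-2U,2U]$,
\begin{equation}\label{eq:cover}
F_p(c)=\bigcup_{1\le j<\ell\le L}K_{\ell p}(c+jp).
\end{equation}
\end{lemma}

\begin{proof}
A pair on either side satisfies $a+b=c+up$ for an integer $u$ with $|u|\le4U$. Such a pair belongs to the left side if and only if $u\ne0$. It belongs to the right side if and only if some $\ell\le L$ does not divide $u$. These conditions are equivalent because $|u|<\lcm(1,\dots,L)$.
\end{proof}

The second lemma is proved in Section~\ref{sec:list}. We identify $\Z_N$ with $\{0,\dots,N-1\}$.

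\begin{lemma}\label{lem:list}
Let $N\ge5$ be prime, and let $\Delta\ge1$ and $t\ge2$ be integers with $\Delta t\le N$. Suppose that $f:\Z_N\to\Z_N$ can be evaluated in time $\Ot(1)$ and that $|f^{-1}(y)|\le\Delta$ for all $y$. Then there is a table of $\Ot(N/t+\Delta t)$ words which, together with access to $f$, lets us list $f^{-1}(y)$ for any $y$ in deterministic time $\Ot(\Delta t^2)$. An $\Ot(N)$-time algorithm builds such a table with probability at least $1/2$, and otherwise reports failure.
\end{lemma}

Set
\[
P=\lceil n^{3/2+\eps}\rceil,\qquad
k=\lceil \kappa\, n^{1/2-\eps}\log n\rceil,\qquad
t=\lceil n^{\eps}\rceil+1,
\]
where $\kappa$ is a sufficiently large constant. Call a class \emph{small} if it has at most $k$ pairs.

\paragraph{Preprocessing, step 1: choosing primes.}
Fix $c\in A+B$ and let $p$ be a uniformly random prime in $[P,2P]$. There are $\Omega(P/\log n)$ such primes. A nonzero difference $a+b-c$ is divisible by at most $\log(4U)/\log P=O(1)$ of them. Hence
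\[
\mathbb{E}\,|F_p(c)|=O(n^2\log n/P)\le k/2,
\]
and Markov's inequality gives $|F_p(c)|\le k$ with probability at least $1/2$.

Draw $\lceil\log_2(2n^2)\rceil$ such primes independently, and let $\Pi$ be the set drawn. By a union bound, with probability at least $1/2$,
\begin{equation}\label{eq:primes}
\text{every $c\in A+B$ has some $p\in\Pi$ with $|F_p(c)|\le k$.}
\end{equation}
Check~\eqref{eq:primes}, and redraw $\Pi$ if it fails. The check takes time $\Ot(n^2)$, since $|F_p(c)|$ is $|K_p(c)|$ minus the multiplicity of $c$ in the sorted list of all $n^2$ sums.

\paragraph{Preprocessing, step 2: tables for small classes.}
Let $Q=\{\ell p : p\in\Pi,\ 1\le\ell\le L\}$, a set of $O(\log^2 n)$ moduli. Choose a prime $N\in[2Ln^2,4Ln^2]$, so that $q\le N$ for all $q\in Q$. Identify the pairs of $A\times B$, in lexicographic order, with the first $n^2$ elements of $\Z_N$. For $q\in Q$, define $f_q:\Z_N\to\Z_N$ by
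\[
f_q(x)=
\begin{cases}
(a+b)\bmod q & \text{if $x$ is a pair $(a,b)$ and $K_q(a+b)$ is small,}\\
x & \text{otherwise.}
\end{cases}
\]
Every value has at most $k$ preimages from the first case and at most one from the second. Once the class sizes modulo $q$ have been computed, $f_q$ can be evaluated in time $\Ot(1)$. Apply Lemma~\ref{lem:list} to each $f_q$ with $\Delta=k+1$, retrying on failure. Its hypothesis holds because $\Delta t=\Ot(\sqrt n)\le N$.

A small class $K_q(y)$ is contained in $f_q^{-1}(y\bmod q)$. By listing this preimage and keeping the pairs with $a+b\equiv y\pmod q$, we can therefore list any small class in time $\Ot(kt^2)=\Ot(n^{1/2+\eps})$.

We store $A$, $B$, $\Pi$, the parameters and the $|Q|$ tables. We do not store the class sizes. The space is
\[
\Ot(n+N/t+kt)=\Ot(n^{2-\eps}).
\]
The preprocessing has $|Q|+1$ retry loops, in which each trial takes time $\Ot(n^2)$ and succeeds with probability at least $1/2$. Report failure if some loop has not succeeded after $\Theta(\log n)$ trials. The time is then $\Ot(n^2)$, and the failure probability can be made at most $n^{-\gamma}$ for any constant $\gamma$.

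\paragraph{Answering a query.}
For each $q\in Q$, use the FFT to compute $|K_q(y)|$ and $|K_q(y)\cap(A'\times B')|$ for all residues $y$. We now know which classes are small, and can evaluate every $f_q$. Process each $c\in C'$ as follows.
\begin{enumerate}
\item Look for $p\in\Pi$ such that all classes on the right side of~\eqref{eq:cover} are small. If there is none, or if $|c|>2U$, output $0$.
\item Otherwise, list these classes and remove duplicates to obtain $F_p(c)$. Output
\[
|K_p(c)\cap(A'\times B')|-|F_p(c)\cap(A'\times B')|.
\]
\end{enumerate}

If $c\in A+B$, then $|c|\le2U$, and~\eqref{eq:primes} gives a prime $p\in\Pi$ with $|F_p(c)|\le k$. For this prime all classes in~\eqref{eq:cover} are small, being subsets of $F_p(c)$. Thus the first step outputs $0$ only when $c\notin A+B$, and then $0$ is correct. The second step is correct by Lemma~\ref{lem:cover} and the definition of $F_p(c)$.

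The FFTs take time $\Ot(P)$. Each of the $O(n)$ targets requires $\Ot(1)$ lookups and the listing of at most $L^2$ small classes, each in time $\Ot(n^{1/2+\eps})$. The total is $\Ot(n^{3/2+\eps})$ in the worst case. This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Lemma~\ref{lem:list}}\label{sec:list}

We place every $x\in\Z_N$ on a short path that can be traced using $f$, and store only the two ends of each path. Put
\[
m=\Bigl\lfloor\frac{N}{\Delta t}\Bigr\rfloor,\qquad
\rho=\frac mN,\qquad
D=t\,\lceil16\Delta\ln N\rceil .
\]
Then $\frac1{2\Delta t}\le\rho\le\frac1{\Delta t}$ and $mD=O(N\log N)$.

\paragraph{Construction.}
Choose $h_1,\dots,h_D$ independently and uniformly among the bijections $y\mapsto\alpha y+\beta$ of $\Z_N$, where $\alpha\ne0$. For $1\le i\le D$ and any $y\in\Z_N$, define the \emph{successor} of $(i,y)$ to be $(i+1,f(h_i(y)))$.

Let $Y_1=\{0,\dots,m-1\}$. Let $Y_{i+1}$ be the set $f(h_i(Y_i))$, padded to exactly $m$ elements with the smallest unused values. Form a graph with layers $1,\dots,D$, where layer $i$ has the vertices $(i,y)$ for $y\in Y_i$. Draw an edge from a vertex $(i,y)$ to its successor if $t\nmid i$ and no other vertex has the same successor. Give this edge the \emph{label} $h_i(y)$.

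All in-degrees and out-degrees are at most one, and no edge leaves a layer whose index is divisible by $t$. So the graph is a disjoint union of paths with at most $t$ vertices each, counting isolated vertices as paths. Report failure unless
\begin{itemize}
\item[(a)] every $x\in\Z_N$ is the label of some edge, and
\item[(b)] there are at most $8mD/t$ paths.
\end{itemize}
The table consists of the maps $h_i$ and a dictionary sending the last vertex of each path to its first vertex. It has $O(D+mD/t)=\Ot(\Delta t+N/t)$ words. Building it and checking (a) and (b) take time $\Ot(mD)=\Ot(N)$.

\paragraph{Listing $f^{-1}(y)$.}
For each $i\le D$, start at $(i,y)$ and follow successors until the current position is in the dictionary or its layer index is divisible by $t$. If it is in the dictionary, retrace that path from its first vertex, and collect every edge label $x$ with $f(x)=y$. Finally remove duplicates. This takes time $\Ot(Dt)=\Ot(\Delta t^2)$.

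Only preimages of $y$ are collected. Conversely, suppose $f(x)=y$. By (a), some edge has label $x$, and this edge enters a vertex of the form $(i,y)$. The walk from $(i,y)$ follows the path containing this edge to its last vertex. Retracing that path finds $x$.

\paragraph{Success probability.}
Fix $i$ with $t\nmid i$, and condition on $h_1,\dots,h_{i-1}$. This fixes $Y_i$. Let $S=h_i(Y_i)$. The map $h_i$ sends any two distinct points to a uniformly random pair of distinct points, so for $x\ne x'$,
\[
\Pr[x\in S]=\rho,\qquad
\Pr[x,x'\in S]=\frac{m(m-1)}{N(N-1)}\le\rho^2 .
\]
Call $x$ \emph{blocked} if $x\in S$ and some other $x'\in S$ has $f(x')=f(x)$. The labels of the edges leaving layer $i$ are exactly the unblocked elements of $S$. There are fewer than $\Delta$ candidates for $x'$, so
\begin{equation}\label{eq:blocked}
\Pr[x\text{ is blocked}]\le\Delta\rho^2\le\rho/t .
\end{equation}

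For (a), inequality~\eqref{eq:blocked} shows that $x$ labels an edge leaving layer $i$ with probability at least $\rho-\rho/t\ge1/(4\Delta t)$, whatever happened in earlier layers. At least $D/2$ layers have $t\nmid i$. Hence $x$ labels no edge with probability at most $e^{-D/(8\Delta t)}\le N^{-2}$, and (a) fails with probability at most $1/N$.

For (b), the number of paths equals the number of vertices with no outgoing edge. The layers with $t\mid i$ contain $mD/t$ such vertices. By~\eqref{eq:blocked}, every other layer contains at most $N\rho/t=m/t$ in expectation. The expected number of paths is thus at most $2mD/t$, and by Markov's inequality (b) fails with probability at most $1/4$.

The construction succeeds with probability at least $1-1/N-1/4>1/2$. \qed

\paragraph{Credit for the inversion techniques.}
Storing the ends of chains is due to Hellman~\cite{Hellman}, and using a new map in each layer is due to Oechslin~\cite{Oechslin}. That pairwise independent maps then suffice was shown by Dinur, Golovnev, Yan and Zhu~\cite{DGYZ} and by Naor and Sieradzki~\cite{NS}. Disjoint chains also appear in earlier work, for example~\cite{KK}. Our variant cuts chains where they collide and refills each layer, so that the one-layer estimate~\eqref{eq:blocked} replaces the analysis of merging chains and false alarms. The second case in the definition of $f_q$ follows~\cite{KKMV,CKK}. Recomputing at query time the data needed to evaluate the inverted function follows~\cite{CKK}; see also~\cite{GGPS}.

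\begin{thebibliography}{99}
\small
\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{BW} N.~Bansal and R.~Williams. Regularity lemmas and combinatorial algorithms. \emph{Theory of Computing} 8, 2012.

\bibitem{BBM} J.~Bibbens, L.~Borevitz and S.~McCauley. Space-efficient text indexing with mismatches using function inversion. arXiv:2604.01307, 2026.

\bibitem{CKK} A.~Carmel, Y.~Kosoburd and R.~Krauthgamer. Recovery beats storage: improved space for preprocessed 3SUM. arXiv:2608.22355, revised version, 2026.

\bibitem{CL} T.~M.~Chan and M.~Lewenstein. Clustered integer 3SUM via additive combinatorics. STOC 2015.

\bibitem{CVX} T.~M.~Chan, V.~Vassilevska Williams and Y.~Xu. Fredman's trick meets dominance product: fine-grained complexity of unweighted APSP, 3SUM counting, and more. STOC 2023.

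\bibitem{DGYZ} I.~Dinur, A.~Golovnev, C.~Yan and Y.~Zhu. Function inversion reporting. arXiv:2611.13294, 2026.

\bibitem{FN} A.~Fiat and M.~Naor. Rigorous time/space tradeoffs for inverting functions. STOC 1991.

\bibitem{GGPS} A.~Golovnev, S.~Guo, S.~Peters and N.~Stephens-Davidowitz. Revisiting time-space tradeoffs for function inversion. CRYPTO 2023.

\bibitem{Hellman} M.~E.~Hellman. A cryptanalytic time-memory trade-off. \emph{IEEE Transactions on Information Theory} 26(4), 1980.

\bibitem{KPS} S.~Kasliwal, A.~Polak and P.~Sharma. 3SUM in preprocessed universes: faster and simpler. SOSA 2025.

\bibitem{KKMV} Y.~Kirkpatrick, J.~Kuszmaul, S.~Mathialagan and V.~Vassilevska Williams. Preprocessed 3SUM for unknown universes with subquadratic space. ICALP 2026. arXiv:2602.11363.

\bibitem{KK} J.~Kuszmaul and W.~Kuszmaul. Dynamic and optimal function inversion in the small-time regime. arXiv:2609.20240, 2026.

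\bibitem{NS} M.~Naor and M.~Sieradzki. Prism tables: improving time-memory tradeoffs for function inversion. arXiv:2611.41810, 2026.

\bibitem{Oechslin} P.~Oechslin. Making a faster cryptanalytic time-memory trade-off. CRYPTO 2003.
\end{thebibliography}

\end{document}
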